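\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exact asymptotics of optimal approximation]{Exact asymptotics of the optimal approximation of stochastic integrals along stopping times}
\author{Claude}
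\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{scriptsize}
\subsection*{Abstract}
We approximate a $d$--dimensional stochastic integral by integrals of step processes with $N$ steps, placed at arbitrary stopping times. Under an integrability condition, we prove that $\sqrt n$ times the smallest $L_p$--error subject to $\|N\|_{L_q}\le n$ converges to the value of a convex control problem. The result covers a fixed number of steps ($q=\infty$, $p<\infty$) and almost sure error bounds ($p=\infty$, $q<\infty$). We obtain formulas for the limit of the best mean square error with $n$ stopping times and for the premium, of order $1/\sqrt n$, that is needed to superhedge with $n$ trades on average. For the (geometric) Brownian motion, $2\le p<\infty$ and $q<\infty$, the limit is identified for every square integrable function of the terminal value.
\newline\newline
\textit{Keywords}: Non-linear approximation; Stochastic integrals; Stopping times; Superhedging
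\newline
\textit{Mathematics Subject Classification}: 41A25; 60H05; 93E20; 91G20
\end{scriptsize}
\smallskip
\hrule
\bigskip

\section{Introduction}

Let $W$ be a $d$--dimensional Brownian motion, let $dX_t=\sigma_t\,dW_t$, and let
\[
Z=\E Z+\int_0^1\phi_t\cdot dX_t .
\]
If $\phi$ is replaced by an adapted step process $\psi$ with $N$ steps, the error at time $t$ is
$C_t=\int_0^t(\phi_s-\psi_s)\cdot dX_s$. The steps may begin at any stopping times and may have any heights. We write $a_n^{p,q}(Z)$ for the smallest $L_p$--error that can be reached when $\|N\|_{L_q}\le n$. The aim of this paper is to find the exact first order behaviour of these numbers.

In finance, $\psi$ is a hedge of the claim $Z$ and $N$ is the number of trades. Two cases stand out.
\begin{enumerate}
\item[(a)] At most $n$ trades are allowed, and the mean square error is minimized. This is the case $(p,q)=(2,\infty)$. Martini and Patry \cite{MP} formulated it as a multiple stopping problem, whose solution has to be computed numerically.
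\item[(b)] On average $n$ trades are allowed, and the error, or only the loss, has to be small almost surely. The one--sided version asks for the price of superhedging. It is not obvious that this price even converges to $\E Z$. For comparison, if a fixed cost per trade has to be covered almost surely, then superhedging degenerates to buy-and-hold \cite{BD}.
\end{enumerate}

Much is known about deterministic time nets. Let $d=1$, let $X$ be a diffusion and $Z=f(X_1)$, and put $F(t,x)=\E(Z|X_t=x)$,
\[
\Gamma_t=\Bigl(\sigma^2\frac{\partial^2F}{\partial x^2}\Bigr)(t,X_t),\qquad H(t)=\|\Gamma_t\|_{L_2}.
\]
The $L_2$--rate of equidistant nets depends on the fractional smoothness of $f$, and suitable non-equidistant nets restore the rate $1/\sqrt n$ whenever this smoothness is positive \cite{GT,GG04,GH}. Sepp\"al\"a \cite[Theorem 2.3]{Sep} proved that deterministic nets reach this rate if and only if $\int_0^1H(t)dt<\infty$. Stronger norms were treated, up to constants, by S.~Geiss \cite{G05} (weighted BMO) and by S.~Geiss and Toivola \cite{GTo} ($L_p$, for nets in which each time is known at the preceding one).

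For the (geometric) Brownian motion, C.~and S.~Geiss \cite{GG06} showed that $n$ stopping times cannot improve the rate $1/\sqrt n$. Sharp constants are known for criteria that can be optimized at each instant separately. For $d=1$, Fukasawa \cite{F11a,F14} found the optimal limit of $\E N\cdot\E\langle C\rangle_1$ within a class of sequences of strategies. In our notation it corresponds to $(p,q)=(2,1)$ and to the constant $\frac1{\sqrt6}\E\int_0^1|\Gamma_t|dt$. Gobet and Landon \cite{GL} minimized the almost sure limit of $N\langle C\rangle_1$ in $d$ dimensions by hitting times of ellipsoids. Cai, Rosenbaum and Tankov \cite{CRT} proved lower bounds in probability for general additive tracking costs.

Problems (a) and (b), and the $L_p$--problems with $p\ne2$, are of a different kind. In them, the right trading frequency depends on the number of trades left or on the error made so far. Our first main result, Theorem \ref{main}, solves these problems together. It states that
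\begin{equation}\label{eq:intro}
\lim_{n\to\infty}\sqrt n\,a_n^{p,q}(Z)=\inf\biggl\{\Bigl\|\int_0^1\theta_t\cdot dW_t+\int_0^1v_t\,dB_t\Bigr\|_{L_p}:\ \Bigl\|\int_0^1\frac{\kappa_t^2}{v_t^2}dt\Bigr\|_{L_q}\le1\biggr\}.
\end{equation}
Here $B$ is an additional independent Brownian motion, $\theta$ and $v$ are adapted to $(W,B)$, and $\kappa_t$ is a function of $\Gamma_t$, equal to $|\Gamma_t|/\sqrt6$ if $d=1$. No regularity is imposed on the competing strategies, and $Z$ may depend on the path.

The second main result, Theorem \ref{const}, evaluates the limit. For $d=1$ the answer to (a) is
\[
\lim_{n\to\infty}\sqrt n\,a_n^{2,\infty}(Z)=\frac1{\sqrt6}\,\sup_m\E\int_0^1|\Gamma_t|\sqrt{m_t}\,dt,
\]
where $m$ runs through the positive local martingales with $m_0=1$. The price of superhedging with $n$ trades on average is
\[
\E Z+\frac1{\sqrt{2n}}\,\inf_m\E\int_0^1\frac{|\Gamma_t|}{\sqrt{m_t}}\,dt+o\Bigl(\frac1{\sqrt n}\Bigr).
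\]
Both formulas hold, for instance, for digital options.

Several ingredients come from earlier work. Limits of the form $\int\theta\,dW+\int v\,dB$ were obtained for regular discretization schemes by Rootz\'en \cite{Ro} (with $\theta=0$) and by Fukasawa \cite{F11b}. In \cite{CFRT} such a limit is optimized for an expectation--error criterion. The function $\kappa$ and the ellipsoids are those of \cite{GL}. The quartic test function in Lemma \ref{lower} is known from control problems with fixed costs \cite{AW,AMS}, and Step 2 of that lemma is a version of the local bounds in \cite{F14,GL,CRT}. We add three things. A projection argument reduces arbitrary strategies to the problem in \eqref{eq:intro}. A feedback construction realizes every control of that problem. Finally, a strategy with an almost sure error bound turns convergence in law into convergence of the optimal values under almost sure constraints.

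Section 2 contains the statements and Section 3 their proofs. In Section 4 we remove the integrability condition for the (geometric) Brownian motion and compute examples. Section 5 deals with elliptic diffusions.

\section{Results}

Let $(\F_t)_{t\in[0,1]}$ be the augmented filtration of $W$. We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms, $\|\cdot\|_p$ for the norm of $L_p(\P)$, and $x\sim_cy$ for $x/c\le y\le cx$. The constant $c$ may change from line to line. The following is assumed throughout.

\begin{enumerate}
\item[(S1)] $dX_t=\sigma_tdW_t$ and $d\sigma_t=\sigma_t(L^0_tdt+\sum_{j=1}^dL_t^jdW^j_t)$, where $\sigma_0$ is an invertible $d\times d$ matrix and the matrices $L^j$ are bounded and progressively measurable.
\item[(S2)] $Z=\E Z+\int_0^1\phi_t\cdot dX_t$ with $\E\int_0^1|\sigma_t^\top\phi_t|^2dt<\infty$, and $\phi$ is an It\^o process on $[0,1)$ with
\[
\sigma_t^\top d\phi_t=b_t\,dt+\Gamma_t\,dW_t,
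\]
where $\Gamma$ is continuous and adapted. There is a continuous, increasing, adapted process $g$ on $[0,1)$ with $g\ge1+|b|+|\Gamma|$.
\end{enumerate}
We put $G_t:=\int_0^tg_sds$. For diffusions and $Z=f(X_1)$ we have $\Gamma=\sigma^\top D^2F\,\sigma$, and $g_t$ can be taken to be a multiple of $1+\sup_{s\le t}|\Gamma_s|$; see Section 4.

\begin{definition}
A \emph{strategy} is a process $\psi=\sum_{i\ge0}\psi_i\one_{(\tau_i,\tau_{i+1}]}$, where $0=\tau_0\le\tau_1\le\dots\le1$ are stopping times, $\psi_i$ is an $\F_{\tau_i}$--measurable random vector, and the number of trades $N(\psi):=\#\{i:\tau_i<1\}$ is a.s.\ finite. Its error is $C_t(\psi):=\int_0^t(\phi_s-\psi_s)\cdot dX_s$. For a continuous local martingale $M$ on $[0,1]$ we let
\[
R_p(M):=\sup_\tau\|M_\tau\|_p\quad(1\le p\le\infty),\qquad R_+(M):=\sup_\tau\|M_\tau^+\|_\infty,
\]
with suprema over all stopping times. For $p\in[1,\infty]\cup\{+\}$ and $q\in[1,\infty]$ we define
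\[
a_n^{p,q}(Z):=\inf\{R_p(C(\psi)):\ \|N(\psi)\|_q\le n\}.
\]
\end{definition}

For uniformly integrable martingales the suprema are attained at $\tau=1$; their purpose is to exclude doubling strategies. The number $R_\infty(C)$ is the best almost sure bound for $\sup_t|C_t|$. The number $\E Z+a_n^{+,1}(Z)$ is the least capital with which a portfolio with $\E N\le n$ can stay above $\E(Z|\F_t)$ for all $t\in[0,1]$. Every portfolio that is bounded from below and ends above $Z$ has this property.

\begin{definition}
For a $d\times d$ matrix $\Gamma$, let $\kappa(\Gamma)$ be the unique $\kappa\ge0$ with
\begin{equation}\label{eq:kappa}
(d+4)\kappa=\tr\sqrt{\kappa^2I+4\Gamma\Gamma^\top},
\end{equation}
and put $\kappa_t:=\kappa(\Gamma_t)$ and $A_t:=\int_0^t\kappa_sds$. Let $B$ be a real Brownian motion independent of $W$. A \emph{control} is a pair $(\theta,v)$ with values in $\R^d\times[0,\infty)$ which is progressively measurable for the filtration of $(W,B)$ and satisfies $\int_0^1(|\theta_t|^2+v_t^2)dt<\infty$ a.s. With the convention $0/0=0$ we associate to it
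\[
M_t:=\int_0^t\theta_s\cdot dW_s+\int_0^tv_s\,dB_s,\qquad \Lambda_t:=\int_0^t\frac{\kappa_s^2}{v_s^2}\,ds,
\]
and we define
\[
K_{p,q}:=\inf\{R_p(M):\ \|\Lambda_1\|_q\le1\}\in[0,\infty].
\]
\end{definition}

Let $\bar p:=\max\{p,2\}$ for $p\in[1,\infty]$ and $\bar p:=\infty$ for $p=+$. We always assume $(\bar p,q)\neq(\infty,\infty)$, and we define $r\in[1,\infty)$ by
\[
\frac1r=\frac1{\bar p}+\frac1{2q}.
\]
We say that \emph{condition} (I) holds if one of the following is true:
\begin{enumerate}
\item[(I1)] $G_1\in L_s$ for some $s>r$;
\item[(I2)] $\bar p<\infty$, $q<\infty$ and $G_1\in L_r$;
\item[(I3)] $\bar p<\infty$ and $\int_0^1\|g_t\|_{\bar p}\,dt<\infty$.
\end{enumerate}

\begin{theorem}\label{main}
If condition {\rm(I)} holds, then
\[
\lim_{n\to\infty}\sqrt n\,a_n^{p,q}(Z)=K_{p,q}<\infty .
\]
For $2\le p\le\infty$, the inequality $\liminf_n\sqrt n\,a_n^{p,q}(Z)\ge K_{p,q}$ holds without condition {\rm(I)}.
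\end{theorem}

The next theorem evaluates the limit. Let $\mathcal M$ be the set of strictly positive $(\F_t)$--local martingales $m$ on $[0,1]$ with $m_0=1$.

\begin{theorem}\label{const}
\begin{enumerate}
\item If $2\le p<\infty$ and $q<\infty$, then $K_{p,q}\sim_c\|A_1\|_r$ with $c=c(p,q)$. Moreover, $K_{2,1}=\E A_1$.
\item If $\E A_1<\infty$, then
\[
K_{2,\infty}=\sup_{m\in\mathcal M}\E\int_0^1\kappa_t\sqrt{m_t}\,dt\ \ge\ \|A_1\|_2 .
\]
\item If $\E A_1<\infty$, then
\[
K_{+,1}=\sqrt3\inf_{m\in\mathcal M}\E\int_0^1\frac{\kappa_t}{\sqrt{m_t}}\,dt .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (I) implies $\E A_1<\infty$. For $d=1$, the number $K_{2,1}$ is Fukasawa's constant. By (2), it cannot be reached with a fixed number of trades unless $A_1$ is deterministic. The proof shows that the constants in (2) and (3) can be computed from the scalar backward equation \eqref{eq:bsde}.
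\end{remark}

\begin{remark}
For $d=1$, a control is realized as follows wherever $\Gamma$ is not close to zero. One trades when $\sqrt n\,\sigma_t(\phi_t-\psi_t)$ is at distance $\sqrt6\,v_t$ from $\theta_t$, and resets this quantity to $\theta_t$. The path of $B$ is read off from the error made so far. For superhedging, the nearly optimal $\theta_t$ and $v_t$ are proportional to the current surplus of the portfolio over $\E(Z|\F_t)$.
\end{remark}

\section{Proof}

We begin with some algebra and with the dynamics between two trades. Lemmas \ref{net} and \ref{reserve} give strategies of the right order. Lemmas \ref{lower} and \ref{upper} connect strategies with controls. The two theorems are proved at the end of the section.

\begin{lemma}\label{matrix}
The function $\kappa$ is well defined and continuous, and $|\Gamma|/\sqrt6\le\kappa(\Gamma)\le|\Gamma|/\sqrt2$. For $\Gamma\ne0$ let $\Sigma=\Gamma\Gamma^\top$ and
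\[
Q=Q(\Gamma):=\kappa\bigl(\kappa I+\sqrt{\kappa^2I+4\Sigma}\bigr)^{-1}.
\]
Then $\frac16I\le Q\le\frac12I$, $\tr(\Sigma Q)=\kappa^2$ and $2\kappa^2Q+4Q\Sigma Q=\kappa^2I$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:kappa} minus the right side is non-positive at $\kappa=0$ and increases with slope at least $4$. This gives existence, uniqueness and continuity, and $\kappa>0$ exactly when $\Gamma\neq0$. In that case the eigenvalues $s_i$ of $\Sigma$ and $q_i$ of $Q$ satisfy
\[
4s_iq_i=\kappa\bigl(\sqrt{\kappa^2+4s_i}-\kappa\bigr),\qquad 2\kappa^2q_i+4s_iq_i^2=\kappa^2 .
\]
Summing the first identity gives $\sum s_iq_i=\kappa^2$. Multiplying the second by $s_i$ and summing gives $\kappa^2|\Gamma|^2=2\kappa^4+4\sum(s_iq_i)^2\in[2\kappa^4,6\kappa^4]$. In particular $s_i\le6\kappa^2$, so that $\frac16\le q_i\le\frac12$.
\end{proof}

Let $\cL_\Sigma h:=\frac12\tr(\Sigma D^2h)$. If $P$ is symmetric and positive definite and $\pi(w):=w^\top Pw$, then
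\begin{equation}\label{eq:L}
\begin{gathered}
\cL_\Sigma\pi=\tr(\Sigma P),\qquad \cL_\Sigma(\pi w)=(\tr(\Sigma P)I+2\Sigma P)w,\\
\cL_\Sigma\pi^2=w^\top\Pi(\Sigma,P)w,\quad\text{where }\ \Pi(\Sigma,P):=2\tr(\Sigma P)P+4P\Sigma P.
\end{gathered}
\end{equation}
By Lemma \ref{matrix}, we have for $k>0$
\begin{equation}\label{eq:Q}
\tr(\Sigma\,kQ)=k\kappa^2,\qquad\Pi(\Sigma,kQ)=k^2\kappa^2I .
\end{equation}

For a strategy $\psi$ put $y:=\sigma^\top(\phi-\psi)$, so that $C=\int y\cdot dW$. By (S1), (S2) and the product rule, between two trades
\begin{equation}\label{eq:y}
dy=b'\,dt+(\Gamma+\Gamma')\,dW,\qquad |b'|\le c(g+|y|),\quad|\Gamma'|\le c|y|.
\end{equation}
Let $T<1$ and $\Sigma_t:=\Gamma_t\Gamma_t^\top$. Let $h$ be a polynomial and $w=\sqrt n\,y-a$ with $a\in\R^d$. It\^o's formula and \eqref{eq:y} show that between two trades in $[0,T]$
\begin{equation}\label{eq:ito}
\frac1n\,dh(w_t)=\cL_{\Sigma_t}h(w_t)\,dt+O\Bigl(\frac{g_T}{\sqrt n}\Bigr)dt+O\Bigl(\frac{g_T}{\sqrt n}\Bigr)\cdot dW_t .
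\end{equation}
The implied constants depend only on the model and on bounds for $w_t$, $a$ and the coefficients of $h$. Since $g_T<\infty$ a.s., the integrals of the last two terms tend to zero uniformly on $[0,T]$ in probability. We write $o(1)$ for such quantities.

A strategy \emph{on} $[\rho,1]$, for a stopping time $\rho$, has $\tau_0=\rho$, and its error and trades are counted from $\rho$ on. The next lemma is a random version of the regular sequences in \cite[Lemma 3.1]{Sep}. We need the following inequalities \cite[Sections 20 and 21]{Bu}. If $k\ge1$, $(\mathcal G_i)$ is a filtration and $\xi_i\ge0$ is $\mathcal G_{i+1}$--measurable, then
\begin{equation}\label{eq:ros}
\E\Bigl(\sum_i\xi_i\Bigr)^k\sim_{c(k)}\E\Bigl(\sum_i\E(\xi_i|\mathcal G_i)\Bigr)^k+\sum_i\E\xi_i^k .
\end{equation}

\begin{lemma}\label{net}
Let $g=\alpha\beta$ with positive progressively measurable $\alpha,\beta$ and $\int_0^1\beta^2dt<\infty$ a.s. Given a stopping time $\rho$ and $\lambda>0$, let
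\[
\tau_i:=\inf\Bigl\{t\ge\rho:\int_\rho^t\beta_s^2ds\ge\frac i\lambda\Bigr\}\wedge1,\qquad\psi_i:=\phi_{\tau_i}\ \text{ on }\{\tau_i<1\}.
\]
This strategy on $[\rho,1]$ satisfies $N\le1+\lambda\int_\rho^1\beta^2dt$ and, for $2\le k<\infty$,
\[
\Bigl\|\sup_t|C_t|\Bigr\|_k\le\frac{c_k}{\sqrt\lambda}\Bigl\|\int_\rho^1\alpha^2dt\Bigr\|_{k/2}^{1/2}.
\]
\end{lemma}

\begin{proof}
The bound for $N$ is clear. Put $\xi_i:=\int_{\tau_i}^{\tau_{i+1}}|y|^2dt$ and $\gamma_i:=\int_{\tau_i}^{\tau_{i+1}}g\,dt$. On the $i$-th step the process $\Xi:=|y|^2/g$ starts from zero. Since $g$ increases, \eqref{eq:y} gives
\[
d\Xi\le c(g+\Xi)dt+d\mu,\qquad d\langle\mu\rangle\le c\,\Xi(g+\Xi)dt,
\]
with a continuous local martingale $\mu$. Let $\Xi_t^*$ be the supremum of $\Xi$ over $(\tau_i,t\wedge\tau_{i+1}]$, and let $\E_i$ denote conditional expectation given $\F_{\tau_i}$. After localization, the Burkholder--Davis--Gundy (BDG) inequality yields
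\[
\E_i(\Xi^*_t)^k\le c\,\E_i\gamma_i^k+c\,\E_i(\gamma_i\Xi_t^*)^{k/2}+c\int_0^t\E_i(\Xi_s^*)^kds .
\]
Young's inequality and Gronwall's lemma give $\E_i(\Xi_1^*)^k\le c\,\E_i\gamma_i^k$. As $\xi_i\le\gamma_i\Xi_1^*$, we get $\E_i\xi_i^{k/2}\le c\,\E_i\gamma_i^k$, and the case $k=2$ reads $\E_i\xi_i\le c\,\E_i\gamma_i^2$. Applying \eqref{eq:ros} to $(\xi_i)$ and to $(\gamma_i^2)$, we obtain
\[
\Bigl\|\sum_i\xi_i\Bigr\|_{k/2}\le c\Bigl\|\sum_i\gamma_i^2\Bigr\|_{k/2}.
\]
Finally $\langle C\rangle_1=\sum\xi_i$ and $\gamma_i^2\le\lambda^{-1}\int_{\tau_i}^{\tau_{i+1}}\alpha^2dt$, so the BDG inequality completes the proof.
\end{proof}

\begin{lemma}\label{reserve}
Assume {\rm(I)}. For every stopping time $\rho$ and every $\eps>0$ there is a strategy on $[\rho,1]$ with
\[
R_{\bar p}(C)\le\eps\qquad\text{and}\qquad\|N\|_q\le c+\frac{\eta(\rho)}{\eps^2}.
\]
Here $c$ does not depend on $\rho$ or $\eps$, the number $\eta(\rho)<\infty$ does not depend on $\eps$, and $\eta(\rho)\to0$ as $\E(1-\rho)\to0$.
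\end{lemma}

\begin{proof}
Let first $\bar p<\infty$. There is a factorization $g=\alpha\beta$ with $\int_0^1\alpha^2dt\in L_{\bar p/2}$ and $\int_0^1\beta^2dt\in L_q$. Under (I3) take $\beta_t^2=\|g_t\|_{\bar p}$ and use Minkowski's inequality. Otherwise take
\[
\alpha^2=g(1+G)^{2s/\bar p-1},\qquad\beta^2=g(1+G)^{1-2s/\bar p},
\]
with $s=r$ if $q<\infty$, and with a finite $s>\bar p$ from (I1) if $q=\infty$. Then $\int_0^1\alpha^2dt\le c(1+G_1)^{2s/\bar p}$ and $\int_0^1\beta^2dt\le c(1+G_1)^{r/q}$. Lemma \ref{net} gives the claim with
\[
\eta(\rho)=c_{\bar p}^2\Bigl\|\int_\rho^1\alpha^2dt\Bigr\|_{\bar p/2}\Bigl\|\int_0^1\beta^2dt\Bigr\|_q,
\]
which tends to zero by dominated convergence.

Now let $\bar p=\infty$. Then $G_1^2\in L_u$ for some finite $u>q$. Take $\alpha^2=g/(1+G)$ and $\beta^2=g(1+G)$. Then $\int_0^1\alpha^2dt=\log(1+G_1)$ has all moments, and $\int_0^1\beta^2dt\in L_u$. Put $\rho_0:=\rho$. From $\rho_j$ on, follow the strategy of Lemma \ref{net} with $\lambda=16^j/\eps^2$. Let $\rho_{j+1}$ be the first time at which the error accumulated since $\rho_j$ has modulus $2^{-j-1}\eps$, and let $\rho_{j+1}=1$ if there is no such time. By Lemma \ref{net} and Chebyshev's inequality,
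\[
\P(\rho_{j+1}<1)\le c(k)\,2^{-jk}\qquad\text{for every }k\ge2 .
\]
So there are a.s.\ only finitely many phases, and $\sup_t|C_t|\le\eps$ by construction. Choose $k$ with $k(1/q-1/u)\ge5$. H\"older's inequality gives
\[
\|N\|_q\le\sum_{j\ge0}\P(\rho_j<1)^{\frac1q-\frac1u}\Bigl(1+\frac{16^j}{\eps^2}\Bigl\|\int_\rho^1\beta^2dt\Bigr\|_u\Bigr)\le c+\frac c{\eps^2}\Bigl\|\int_\rho^1\beta^2dt\Bigr\|_u ,
\]
and we conclude again by dominated convergence.
\end{proof}

The next lemma says that, in the limit, no sequence of strategies is better than a control.

\begin{lemma}\label{lower}
For $n$ in an infinite set of integers, let $\psi^n$ be strategies with $\E N(\psi^n)\le n$ and $\sup_n\sqrt n\,R_2(C(\psi^n))<\infty$. Then along a subsequence $(\sqrt n\,C_1(\psi^n),N(\psi^n)/n)$ converges in law to a pair $(\xi,\Lambda')$ with the following property. The pair can be realized on one probability space with $(W,B)$ so that, for some control whose $M$ is a square integrable martingale,
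\[
\E(\xi\,|\,W,B)=M_1\qquad\text{and}\qquad\E(\Lambda'\,|\,W,B)\ge\Lambda_1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Compactness.} Let $z^n:=\sqrt n\,\sigma^\top(\phi-\psi^n)$. This sequence is bounded in $L_2(\P\otimes dt)$. Along a subsequence, the limits
$e_\ell:=\lim_n\E\int_0^1|z^n|^2\one_{\{|z^n|\le\ell\}}dt$ exist for all integers $\ell$, and they increase to some $e_\infty<\infty$. Choose $\ell_n\to\infty$ so slowly that $\tilde z^n:=z^n\one_{\{|z^n|\le\ell_n\}}$ satisfies $\E\int_0^1|\tilde z^n|^2dt\to e_\infty$. Then $\E\int_0^1|\tilde z^n|^2\one_{\{|\tilde z^n|>\ell\}}dt\to e_\infty-e_\ell$, so $|\tilde z^n|^2$ is uniformly integrable for $\P\otimes dt$. Put
\[
D^n:=\int\tilde z^n\cdot dW,\qquad\nu^n:=\frac1n\sum_{\tau_i^n<1}\delta_{\tau_i^n}.
\]
There is a convex superlinear $\Psi$ with $\sup_n\E\int_0^1\Psi(|\tilde z^n|^2)dt<\infty$. The absolutely continuous $x$ with $x_0=0$ and $\int_0^1\Psi(|\dot x|)dt\le c$ form a compact subset of $C[0,1]$. Hence $\langle D^n\rangle$ and $\langle D^n,W\rangle$ are tight and have absolutely continuous limits, and $D^n$ is tight \cite[Theorem VI.4.13]{JS}. Splitting $\tilde z^n$ at the level $\ell$ writes $D^n_t$ as a part bounded in $L_4$ plus a part small in $L_2$. Thus $|D_t^n|^2$ is uniformly integrable. Along a further subsequence,
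\[
\bigl(W,\Gamma,D^n,\langle D^n\rangle,\langle D^n,W\rangle,\nu^n,\sqrt n\,C_1(\psi^n)\bigr)\Longrightarrow\bigl(W,\Gamma,D,\langle D\rangle,\langle D,W\rangle,\nu,\xi\bigr),
\]
where $\nu$ is a finite measure on $[0,1]$. We put $\Lambda':=\nu([0,1])$. The law of $(W,\Gamma)$ is fixed, so in the limit $\Gamma$ is the same functional of $W$ as before. By uniform integrability, $(W,D)$ is a square integrable martingale in its own filtration, with the indicated brackets. Therefore
\[
d\langle D,W\rangle=\hat\theta\,dt,\qquad d\langle D\rangle=(|\hat\theta|^2+\hat v^2)\,dt
\]
for some predictable $\hat\theta$ and $\hat v\ge0$.

\emph{Step 2: The number of trades.} We show that
\begin{equation}\label{eq:budget}
\Lambda'\ge\int_0^1\frac{\kappa_t^2}{\hat v_t^2}\,dt\quad\text{a.s.}
\end{equation}
Fix $s<t<1$, $a\in\R^d$ and a positive definite $P$. Let $w=z^n-a$ and $h=1-((1-\pi)^+)^2$. The It\^o--Tanaka formula, applied to the real semimartingale $\pi(w)$, shows that between trades
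\[
dh(w)=\one_{\{\pi(w)<1\}}\,d(2\pi-\pi^2)(w).
\]
The trades divide $[s,t]$ into at most $n\nu^n([s,t])+1$ pieces, and on each of them $h(w)$ increases by at most $1$. By \eqref{eq:L} and \eqref{eq:ito}, with $\Pi_u:=\Pi(\Sigma_u,P)$,
\[
\nu^n([s,t])\ge\int_s^t\one_{\{\pi(w_u)<1\}}\bigl(2\tr(\Sigma_uP)-w_u^\top\Pi_uw_u\bigr)du+o(1).
\]
The integrand is bounded by $cg_t^2$ for every value of $w_u$, and $(\P\otimes dt)(z^n\ne\tilde z^n)\to0$. So we may replace $w$ by $\tilde z^n-a$. The expression in parentheses is non-positive where $\pi\ge1$, so we may then drop the indicator. With $\|\cdot\|$ the operator norm, this gives
\[
\nu^n([s,t])\ge\int_s^t2\tr(\Sigma_uP)\,du-\int_s^t\|\Pi_u\|\,d\langle D^n-a\cdot W\rangle_u+o(1).
\]
The inequality passes to the limit, because the mass of a closed interval is upper semicontinuous. Let $\lambda$ be the density of the absolutely continuous part of $\nu$. Using rational $s,t,a,P$, Lebesgue's differentiation theorem and continuity in $(a,P)$, we find that a.s., for almost every $u$,
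\[
\lambda_u\ge2\tr(\Sigma_uP)-\|\Pi(\Sigma_u,P)\|\bigl(\hat v_u^2+|\hat\theta_u-a|^2\bigr)\quad\text{for all }a\text{ and }P.
\]
If $\kappa_u>0$, take $a=\hat\theta_u$ and $P=kQ(\Gamma_u)$. By \eqref{eq:Q} we get $\lambda_u\ge\kappa_u^2(2k-k^2\hat v_u^2)$. The supremum over $k>0$ is $\kappa_u^2/\hat v_u^2$, and \eqref{eq:budget} follows.

\emph{Step 3: Projection.} The variables
\[
\Delta^n:=\sqrt n\,C_1(\psi^n)-D_1^n=\int_0^1(z^n-\tilde z^n)\cdot dW
\]
are centered and bounded in $L_2$. Let $\chi$ be a bounded continuous function of the path of $(W,D^n)$ up to time $s$, and let $t>s$. Since $z^n-\tilde z^n$ and $\tilde z^n$ have disjoint supports, and $|z^n-\tilde z^n|\le|z^n|^2/\ell_n$,
\[
\E[\Delta^n\chi\,(D_t^n-D_s^n)]=0,\qquad|\E[\Delta^n\chi\,(W_t-W_s)]|\le c/\ell_n .
\]
These products are uniformly integrable, so both expectations vanish in the limit, with $\Delta:=\xi-D_1$ in place of $\Delta^n$. Add a Brownian motion $B'$ independent of everything else, and let $(\mathcal G_t)$ be the filtration of $(W,D,B')$. Then $\Delta$ is centered and orthogonal to the closed span of the square integrable $(\mathcal G_t)$--stochastic integrals with respect to $W$, $D$ and $B'$. Define
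\[
B:=\int\one_{\{\hat v>0\}}\frac{dD-\hat\theta\cdot dW}{\hat v}+\int\one_{\{\hat v=0\}}dB'.
\]
By L\'evy's theorem $(W,B)$ is a $(\mathcal G_t)$--Brownian motion, and $D=\int\hat\theta\cdot dW+\int\hat v\,dB$. It\^o's representation theorem for $(W,B)$ gives $\E(\Delta|W,B)=0$. It also gives $\E(D_1|W,B)=M_1$, where the control $(\theta,v)$ is the predictable projection of $(\hat\theta,\hat v)$ on the filtration of $(W,B)$. The increments of $(W,B)$ after $t$ are independent of $\mathcal G_t$, so $v_t=\E(\hat v_t|W,B)$ for almost every $t$. Since $\kappa$ is a functional of $W$ and $x\mapsto x^{-2}$ is convex, Jensen's inequality and \eqref{eq:budget} yield $\Lambda_1\le\E(\Lambda'|W,B)$.
\end{proof}

Conversely, every control is a limit of strategies. Let $N_T(\psi):=\#\{i:\tau_i<T\}$.

\begin{lemma}\label{upper}
Let $(\theta,v)$ be a control with $\Lambda_1<\infty$ a.s., and let $T<1$. There are strategies $\psi^n$, $n\ge1$, such that in $C[0,T]\times\R$
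\[
\bigl(\sqrt n\,C(\psi^n),N_T(\psi^n)/n\bigr)\Longrightarrow(M,\Lambda_T).
\]
\end{lemma}

\begin{proof}
By a diagonal argument, the set of laws that arise as such limits is weakly closed. So we may approximate $(M,\Lambda_T)$ in probability. Truncate $\theta$, and replace $v$ by $(v\vee k^{-1})\wedge k$ with $k\to\infty$. The new integrands of $\Lambda_T$ are dominated by $\kappa^2/v^2+\kappa^2$, so $\Lambda_T$ converges. Then approximate by step processes with the same bounds. We may thus assume that $\theta$, $v$ and $1/v$ are bounded and that, for some $l$, on each interval $(iT/l,(i+1)T/l]$ they are continuous functions of the path of $(W,B)$ up to $iT/l$.

We define the strategy together with a process $B^n$, one interval after the other. Let $\theta^n$ and $v^n$ be the same functions evaluated at $(W,B^n)$, and let
\[
B^n:=\int\frac{\sqrt n\,y-\theta^n}{v^n}\cdot dW,\qquad\text{so that}\qquad\sqrt n\,C=\int\theta^n\cdot dW+\int v^n\,dB^n .
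\]
Fix $\delta\in(0,1)$ and divide each of the $l$ intervals into $\lfloor\sqrt n\rfloor$ equal cells. A cell with left end point $s$ is \emph{active} if $\kappa_s\ge\delta$ and \emph{passive} otherwise. With a fixed unit vector $e$, put
\[
(a,P):=\begin{cases}\bigl(\theta^n,\ Q(\Gamma_s)/(v^n)^2\bigr)&\text{on an active cell},\\ \bigl(\theta^n+(-1)^jv^ne,\ I/\delta\bigr)&\text{on the $j$-th passive cell}.\end{cases}
\]
Let $w=\sqrt n\,y-a$. We trade at the beginning of each cell and whenever $\pi(w)$ reaches $1$. Each time we choose the position $\phi-n^{-1/2}(\sigma^\top)^{-1}a$, which resets $w$ to zero. Since $\phi$, $\sigma$ and $\sigma^{-1}$ have continuous paths on $[0,T]$, there are finitely many trades. Moreover $a$ and $w$ are bounded by constants.

We apply \eqref{eq:ito} with polynomials $h$ that are chosen at the beginning of each cell. By the uniform continuity of $\Gamma$ on $[0,T]$, we may replace $\Sigma_t$ there by its value $\Sigma_s$ at that time. The steps that are cut off by the end of a cell contribute only $O(n^{-1/2})$ in total to the left side of \eqref{eq:ito}.

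The function $h=\pi$ increases by $1$ during every step that is not cut off. By \eqref{eq:L} and \eqref{eq:Q}, $\cL_{\Sigma_s}\pi$ equals $\kappa_s^2/(v^n)^2$ on active cells and $|\Gamma_s|^2/\delta\le6\delta$ on passive cells. Hence
\begin{equation}\label{eq:count}
\Bigl|\frac{N_T}n-\int_0^T\frac{\kappa_t^2}{(v_t^n)^2}dt\Bigr|\le c\delta+o(1).
\end{equation}
Next, on active cells take
\[
h_1=\frac{(v^n)^2}{\kappa_s^2}(\pi^2-\pi),\qquad h_2=\frac{\pi-1}{v^n}\bigl(\tr(\Sigma_sP)I+2\Sigma_sP\bigr)^{-1}w ,
\]
and on passive cells take $h_1=h_2=0$. For fixed $\delta$ their coefficients are bounded. They vanish at $0$ and on $\{\pi=1\}$. On active cells $\cL_{\Sigma_s}h_1=|w|^2/(v^n)^2-1$ and $\cL_{\Sigma_s}h_2=w/v^n$. So the active cells contribute $o(1)$ to $\langle B^n\rangle_t-t$ and to $\langle B^n,W\rangle_t$. On the $j$-th passive cell the integrand of $B^n$ is $(-1)^je+O(\sqrt\delta)$, and the alternating terms cancel in $\langle B^n,W\rangle$. Therefore
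\begin{equation}\label{eq:bracket}
\sup_{t\le T}\bigl(|\langle B^n\rangle_t-t|+|\langle B^n,W\rangle_t|\bigr)\le c\sqrt\delta+o(1).
\end{equation}

The constants $c$ in \eqref{eq:count} and \eqref{eq:bracket} do not depend on $\delta$. If $\delta=\delta_n\to0$ slowly enough, both left sides tend to zero in probability. By the martingale central limit theorem \cite[Theorem VIII.3.11]{JS}, $(W,B^n)\Rightarrow(W,B)$. This holds jointly with $\kappa$, which is a functional of $W$. The process $\sqrt n\,C$ and the integral in \eqref{eq:count} are fixed continuous functions of $(W,B^n,\kappa)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The functionals $R_p$ are subadditive, do not increase under stopping, and satisfy $R_p\le R_{\bar p}$. Under (I), Lemma \ref{reserve} has the following consequence.
\begin{enumerate}
\item[$(*)$] For every $\eps>0$ there are $\delta\in(0,1)$ and $n_0$ such that, if $n\ge n_0$ and $\E(1-\rho)\le\delta$, there is a strategy on $[\rho,1]$ with $\sqrt n\,R_{\bar p}(C)\le\eps$ and $\|N\|_q\le\eps n$.
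\end{enumerate}

\emph{Lower bound.} Suppose that for infinitely many $n$ there are strategies with $\|N\|_q\le n$ and $\sqrt n\,R_p(C)\le x$. We have to show that $K_{p,q}\le x$.

Assume first that $\sqrt n\,R_2(C)$ is bounded, which is automatic for $2\le p\le\infty$. In Lemma \ref{lower} we then have $\|\Lambda'\|_q\le1$ and $\|\xi\|_p\le x$; for $p=+$ the latter is replaced by $\xi\le x$ a.s. Conditional expectations preserve these bounds. Thus $\|\Lambda_1\|_q\le1$ and $R_p(M)\le x$, and $K_{p,q}\le x$.

Now let $p<2$ or $p=+$, and assume (I). Fix $\eps>0$ and take $\delta$ from $(*)$. Let $\rho_n\le 1$ be the exit time of $\sqrt n\,C$ from $(-\ell,\ell)$. Since $\E|C_{\rho_n}|=2\E C_{\rho_n}^+$, we have $\P(\rho_n<1)\le2x/\ell\le\delta$ for large $\ell$. At $\rho_n$ we switch to the strategy from $(*)$. The new strategies satisfy
\[
\sqrt n\,R_2(C)\le\ell+\eps,\qquad\sqrt n\,R_p(C)\le x+\eps,\qquad\|N\|_q\le(1+\eps)n.
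\]
The first case, with $\lceil(1+\eps)n\rceil$ in place of $n$, gives $K_{p,q}\le(x+\eps)\sqrt{1+\eps}$. We let $\eps\to0$.

Under (I), Lemma \ref{reserve} with $\rho=0$ shows that $\limsup_n\sqrt n\,a_n^{p,q}(Z)<\infty$. Hence $K_{p,q}<\infty$.

\emph{Upper bound.} Take a control with $\|\Lambda_1\|_q\le1$ and $x:=R_p(M)<\infty$. Fix $\eps>0$, take $\delta$ from $(*)$, and let $\psi^n$ be given by Lemma \ref{upper} with $T=1-\delta/2$. Define the open interval
\[
O:=\begin{cases}(-\ell,\ell)&\text{if }1\le p<\infty,\\(-x-\eps,x+\eps)&\text{if }p=\infty,\\(-\ell,x+\eps)&\text{if }p=+.\end{cases}
\]
We choose $\ell$ so that $M$ leaves $O$ during $[0,T]$ with probability less than $\delta/4$, and so that $\P(\sup_{t\le T}|M_t|=\ell)=0$. Then we choose $\ell'$ with $\P(\Lambda_T\ge\ell')<\delta/4$ and, if $1\le p<\infty$, with $\ell\,\P(\Lambda_T\ge\ell')^{1/p}\le\eps$. For $q=\infty$ we take $\ell'=1+\eps$. Let $\rho_n$ be the minimum of $T$, the trading time $\tau^n_{\lfloor\ell'n\rfloor}$, and the exit time of $\sqrt n\,C(\psi^n)$ from $O$. By the portmanteau theorem, $\P(\rho_n<T)\le\delta/2$ for large $n$, and hence $\E(1-\rho_n)\le\delta$.

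The number $N'$ of trades before $\rho_n$ is at most $N_T(\psi^n)\wedge\ell'n$. Thus $\limsup_n\|N'/n\|_q\le1+\eps$. The error $C'$ stopped at $\rho_n$ satisfies
\[
\limsup_n\sqrt n\,R_p(C')\le x+\eps .
\]
For $p\in\{\infty,+\}$ this holds by the definition of $O$. For $1\le p<\infty$, let $\chi(\omega)$ be the modulus of the final value of the path $\omega\in C[0,T]$ stopped on leaving $O$. The function $\chi$ is bounded and a.s.\ continuous at $M$, and $\|\chi(M)\|_p\le x$. The claim follows from
\[
\sqrt n\,|C'_1|\le\chi(\sqrt n\,C(\psi^n))+\ell\,\one_{\{N_T(\psi^n)\ge\ell'n\}}.
\]

At $\rho_n$ we switch to the strategy from $(*)$. For all large $n$, the resulting strategy satisfies $\sqrt n\,R_p(C)\le x+3\eps$ and $\|N\|_q\le(1+3\eps)n$. Therefore
\[
\limsup_n\sqrt n\,a_n^{p,q}(Z)\le(x+3\eps)\sqrt{1+3\eps}.
\]
We let $\eps\to0$ and take the infimum over the controls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
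(1) By scaling, $K_{p,q}\le R_p(M)\|\Lambda_1\|_q^{1/2}$ for every control for which both factors are finite. Conversely,
\begin{equation}\label{eq:cs}
A_1\le\langle M\rangle_1^{1/2}\Lambda_1^{1/2}
\end{equation}
whenever $\Lambda_1<\infty$. The H\"older and BDG inequalities give $\|A_1\|_r\le cK_{p,q}$. For the other direction take $\theta=0$ and $v^2=\kappa A^{1-r/q}$ on $\{A>0\}$, with $v=0$ elsewhere. Then $\langle M\rangle_1=\frac p{2r}A_1^{2r/p}$ and $\Lambda_1=\frac qrA_1^{r/q}$, so that $K_{p,q}\le c\|A_1\|_r$. For $(p,q)=(2,1)$ all these constants equal $1$.

For (2) and (3) we use a backward equation of recursive utility type. Let $\gamma\in\{2,\frac23\}$, $\eps>0$ and $\kappa^k:=\kappa\wedge k$, and consider
\begin{equation}\label{eq:bsde}
U_t=\eps^\gamma+\gamma\,\E\Bigl(\int_t^1\kappa^k_s\,U_s^{1-1/\gamma}ds\Bigm|\F_t\Bigr).
\end{equation}
For $k<\infty$ the driver $\gamma\kappa^k(u\vee\eps^\gamma)^{1-1/\gamma}$ is Lipschitz in $u$. By the existence and comparison theorems for Lipschitz backward equations \cite[Theorems 2.1 and 2.2]{EPQ}, there is a bounded continuous solution $U\ge\eps^\gamma$, and it increases with $k$. If $U_0$ stays bounded as $k\to\infty$, then the limit solves \eqref{eq:bsde} for $k=\infty$. This follows by monotone convergence if $\gamma=2$, and by dominated convergence if $\gamma=\frac23$. With $Y:=U^{1/\gamma}$ we have $Y_1=\eps$ and
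\[
dU=U\bigl(-\gamma\kappa^kY^{-1}dt+\zeta\cdot dW\bigr)
\]
for some $\zeta$ with $\int_0^1|\zeta|^2dt<\infty$ a.s.

(2) Let $J$ be the supremum, and take a control with $\Lambda_1\le1$. By \eqref{eq:cs}, $R_2(M)\ge\|A_1\|_2$. For $m\in\mathcal M$, the process $m(1-\Lambda)+\int m\,d\Lambda$ is a non-negative local martingale starting from $1$. Hence $\E\int_0^1m\,d\Lambda\le1$ and
\[
\E\int_0^1\kappa\sqrt m\,dt\le\Bigl(\E\int_0^1v^2dt\Bigr)^{1/2}\Bigl(\E\int_0^1m\,d\Lambda\Bigr)^{1/2}\le R_2(M).
\]
So $J\le K_{2,\infty}$.

For the converse assume $J<\infty$. Take $\gamma=2$ and $D_t:=\exp\int_0^t\kappa^kY^{-1}ds$. The processes
\[
UD^2\qquad\text{and}\qquad UD+\int\kappa^kYD\,dt
\]
are positive local martingales, and they are bounded if $k<\infty$. In that case $\eps^2\E D_1^2=Y_0^2$, and the choice $m=UD^2/U_0$ gives
\[
J\ge\frac1{Y_0}\E\int_0^1\kappa^kYD\,dt=\frac{Y_0^2-\eps^2\E D_1}{Y_0}\ge Y_0-\eps .
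\]
So we can pass to $k=\infty$. There we take $\theta=0$ and $v^2=\kappa YD$. Then $\Lambda_1=1-1/D_1\le1$ and $\E\int_0^1v^2dt\le U_0$. Thus $K_{2,\infty}\le Y_0\le J+\eps$.

(3) Let $J$ be the infimum and take $\gamma=\frac23$. Since $\E A_1<\infty$, the value $k=\infty$ is allowed; we denote the corresponding $Y_0$ by $y_\eps$. If $m$ is positive and $dm=m\,\mu\cdot dW$, then $Ym^{-1/2}+\int\kappa^km^{-1/2}dt$ has the drift
\[
\tfrac38\,Ym^{-1/2}|\zeta-\mu|^2 .
\]
With $k=\infty$ and $\mu=\zeta$ the process is a positive local martingale, and so $J\le y_\eps$. With $k<\infty$ and $m+\delta$ in place of $m\in\mathcal M$, it is a bounded submartingale. Letting $k\to\infty$ we get $y_\eps(1+\delta)^{-1/2}\le J+\eps\delta^{-1/2}$ for all $\delta>0$. Hence $y_\eps\to J$ as $\eps\to0$.

Now consider a control with $\Lambda_1<\infty$ and a number $x$ for which $V:=x-M$ is positive. Put $\Phi:=3Y^2V^{-2}=3U^3V^{-2}$. By It\^o's formula, $\Phi+\int(\kappa^k/v)^2dt$ has the drift
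\begin{equation}\label{eq:square}
3\Phi\Bigl|\zeta+\frac\theta V\Bigr|^2+\Bigl(\frac{3Yv}{V^2}-\frac{\kappa^k}v\Bigr)^2\ \ge0 .
\end{equation}
If $\E\Lambda_1\le1$, $x=R_+(M)+\delta$ and $k<\infty$, then $V\ge\delta$ and $\Phi$ is bounded. Hence $3Y_0^2/x^2\le1+3\eps^2/\delta^2$. Letting $k\to\infty$, $\eps\to0$ and $\delta\to0$ in this order, we obtain $R_+(M)\ge\sqrt3J$.

Conversely, let $k=\infty$ and $x=\sqrt3\,y_\eps$, and define $V>0$ by
\[
dV=V\Bigl(\zeta\cdot dW-\sqrt{\kappa/(3Y)}\,dB\Bigr),\qquad V_0=x .
\]
Then $M=x-V$ belongs to a control for which \eqref{eq:square} vanishes. Thus $\E\Lambda_1\le\Phi_0=1$ and $K_{+,1}\le\sqrt3\,y_\eps$. We let $\eps\to0$.
\end{proof}

\section{Application: Arbitrary payoffs of the (geometric) Brownian motion}

Suppose that $\sigma_t=\sigma(X_t)$ satisfies (S1) and that $\E(Z|\F_t)=F(t,X_t)$, where $\sigma$ is smooth and $F$ is a smooth solution of $\partial_tF+\frac12\tr(\sigma\sigma^\top D^2F)=0$ for $t<1$. Then $\phi_t=\nabla F(t,X_t)$. Differentiating the equation gives
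\[
\Gamma_t=(\sigma^\top D^2F\,\sigma)(t,X_t),\qquad b^j_t=-\tr(L_t^j\Gamma_t).
\]
So (S2) holds with $g=c(1+\Gamma^*)$, where $\Gamma_t^*:=\sup_{s\le t}|\Gamma_s|$.

In this section $X$ is either $W$ or the geometric Brownian motion $S_t=(e^{W^i_t-t/2})_{i=1}^d$, and $Z=f(X_1)\in L_2$ is arbitrary. Write $\E(Z|\F_t)=u(t,W_t)$. Then $\Gamma_t$ equals $D^2u(t,W_t)$ if $X=W$, and $(D^2u-\diag\nabla u)(t,W_t)$ if $X=S$. Differentiation of the Gaussian kernel shows that $\Gamma$ is a square integrable martingale on $[0,1)$ and that (cf.\ \cite{GTo})
\begin{equation}\label{eq:gamma}
\|\Gamma_t\|_s\le\frac c{1-t}\|Z-\E(Z|\F_t)\|_s\qquad\text{for }2\le s<\infty .
\end{equation}

The following result contains the counterpart for stopping times of the criterion $\int_0^1H(t)dt<\infty$ from \cite{Sep}.

\begin{theorem}\label{all}
Let $X\in\{W,S\}$ and $Z=f(X_1)\in L_2$.
\begin{enumerate}
\item If $2\le p<\infty$ and $q<\infty$, then $\lim_n\sqrt n\,a_n^{p,q}(Z)=K_{p,q}$ in $[0,\infty]$. The limit is finite if and only if $\int_0^1|\Gamma_t|dt\in L_r$.
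\item For the other pairs $(p,q)$, we have $\lim_n\sqrt n\,a_n^{p,q}(Z)=K_{p,q}<\infty$ if $\int_0^1|\Gamma_t|dt\in L_s$ for some $s>r$. If $2\le p\le\infty$ and $\int_0^1|\Gamma_t|dt\notin L_s$ for some $s<r$, then the limit and $K_{p,q}$ are both infinite.
\end{enumerate}
\end{theorem}

The proof rests on a maximal inequality.

\begin{lemma}\label{max}
Let $1\le r<\infty$. If $\int_0^1|\Gamma_t|dt\in L_r$, then $\int_0^1\Gamma_t^*dt\in L_r$.
\end{lemma}

\begin{proof}
For $k\ge0$ put $t_k:=1-2^{-k}$ and
\[
h_k:=2^{-k}\sup_{t_k\le t\le t_{k+1}}|\Gamma_t|,\qquad\xi_k:=2^{-k}|\Gamma_{t_{k+2}}|=:u_k(W_{t_{k+2}}).
\]
Then $\int_0^1\Gamma^*_tdt\le\sum_k2^{-k-1}\sum_{j\le k}2^jh_j=\sum_jh_j$. Since $|\Gamma|$ is a submartingale, $\xi_k\le8\,\E(\int_{t_{k+2}}^{t_{k+3}}|\Gamma_t|dt\,|\,\F_{t_{k+2}})$. Hence $\sum\xi_k\in L_r$ by \eqref{eq:ros}. It remains to compare $\sum h_k$ with $\sum\xi_k$.

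Let $(P_t)$ be the heat semigroup, $p_t$ its kernel, and $\delta=2^{-k}$. For $t\in[t_k,t_{k+1}]$ we have $2^{-k}|\Gamma_t|\le P_{t_{k+2}-t}u_k(W_t)$ and $\delta/4\le t_{k+2}-t\le\delta$. The inequality $|x-W_t|^2\ge\frac12|x-W_{t_k}|^2-|W_t-W_{t_k}|^2$ gives
\[
h_k\le c\exp\Bigl(\frac1{2\delta}\sup_{t_k\le t\le t_{k+1}}|W_t-W_{t_k}|^2\Bigr)P_{2\delta}u_k(W_{t_k}).
\]
The exponential is independent of $\F_{t_k}$. As $t_{k+1}-t_k=\delta/2$, its mean is finite and does not depend on $k$. Thus, for $i\le k$ and $t:=t_{k+2}-t_i$,
\[
\E(h_k|\F_{t_i})\le c\,P_{(1+\eta)t}u_k(W_{t_i}),\qquad\text{where }\ \eta=\frac{5\delta}{4t}\le2^{i-k+1}.
\]
Let $1<s<\infty$, with conjugate exponent $s'$. For small $\eta$, the function $p_{(1+\eta)t}/p_t-1$ has norm at most $c\eta$ in $L_{s'}(p_t\,dx)$. By H\"older's inequality there is $k_0=k_0(s,d)$ such that, for $k-i\ge k_0$,
\begin{equation}\label{eq:hk}
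\E(h_k|\F_{t_i})\le c\,\E(\xi_k|\F_{t_i})+c\,2^{i-k}\,\E(\xi_k^s|\F_{t_i})^{1/s}.
\end{equation}

If $r=1$, take $i=0$ and $s=2$. By \eqref{eq:gamma} the norms $\|\xi_k\|_2$ are bounded, and every $h_k$ is integrable by Doob's inequality. So $\sum\E h_k<\infty$.

If $r>1$, let $\Theta_k:=\sum_{j\le k}h_j$, $\Theta_{-1}:=0$ and $d_j:=\Theta_j^{r-1}-\Theta_{j-1}^{r-1}\ge0$. Doob's inequality gives $\|h_k\|_r\le c\|\xi_k\|_r<\infty$. For $j\le k$ we have
\[
\E(d_jh_k)\le c\,\E(d_j\xi_k)+c\,2^{j-k}\|d_j\|_{r'}\|\xi_k\|_r .
\]
If $k-j>k_0$, this follows from \eqref{eq:hk} with $i=j+1$ and $s=r$; otherwise it follows from H\"older's inequality. Moreover $\sum_{j\le l}\|d_j\|_{r'}^{r'}\le\E\Theta_l^r$ and $\sum\|\xi_k\|_r^r\le\|\sum\xi_k\|_r^r$. With Young's inequality for convolutions we obtain
\[
\E\Theta_l^r\le r\sum_{k\le l}\E(h_k\Theta_k^{r-1})=r\sum_{j\le k\le l}\E(d_jh_k)\le c\,\|\Theta_l\|_r^{r-1}\Bigl\|\sum_k\xi_k\Bigr\|_r .
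\]
Letting $l\to\infty$ gives $\sum h_k\in L_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
The integrability assumptions on $\int_0^1|\Gamma_t|dt$ imply (I2) or (I1) by Lemma \ref{max}, and then Theorem \ref{main} applies. If in (1) we have $\int_0^1|\Gamma_t|dt\notin L_r$, then $K_{p,q}=\infty$ by Lemma \ref{matrix} and Theorem \ref{const}, and the second part of Theorem \ref{main} applies. The last assertion follows from (1), because $K_{p,q}$ and $a_n^{p,q}(Z)$ increase with $p$ and $q$.
\end{proof}

For $p=\infty$ or $q=\infty$, we do not know whether the limit equals $K_{p,q}$ for all the borderline payoffs left out in (2).

\begin{remark}
Let $d=1$ and $X=W$, and assume (I) for $(p,q)=(+,1)$. The choice $m\equiv1$ in Theorem \ref{const} gives
\[
\lim_n\sqrt n\,a_n^{+,1}(Z)\le\frac1{\sqrt2}\,\E\int_0^1|\Gamma_t|dt\le\frac1{\sqrt2}\int_0^1H(t)dt .
\]
The squared $L_2$--error of a deterministic net is $\sum_i\int_{t_{i-1}}^{t_i}(t_i-t)H^2(t)dt$. By the proof of \cite[Lemma 3.2]{Sep}, the right side above is an asymptotic lower bound for $\sqrt n$ times the error of such nets with $n$ steps. So, asymptotically, one standard deviation of the best deterministic hedge is enough extra capital to exclude every loss, with the same mean number of trades.
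\end{remark}

\begin{example}
Let $X=W$, $b=0$, and let $\Gamma\neq0$ be constant. For instance, $\kappa=\sqrt{2/3}$ for $Z=W_1^2$ with $d=1$, and $\kappa=1/\sqrt2$ for $Z=\int_0^1(W^1dW^2-W^2dW^1)$ with $d=2$. Condition (I) holds for all $(p,q)$. With a standard normal variable $\mathcal N$ and $1\le p<\infty$,
\[
K_{p,\infty}=\kappa\|\mathcal N\|_p,\qquad K_{+,1}=\sqrt3\,\kappa,\qquad K_{\infty,1}=\omega\kappa,
\]
where $\omega:=\mathrm{Beta}(\frac16,\frac12)/\sqrt{12}=2.103\ldots$.

For the first formula, $\Lambda_1\le1$ implies $\langle M\rangle_1\ge\kappa^2$ by \eqref{eq:cs}. When its bracket reaches $\kappa^2$, the martingale $M$ has the law of $\kappa\mathcal N$. The control $(0,\kappa)$ attains this bound. Letting $p\to\infty$ also shows that the rate $1/\sqrt n$ fails for $p=q=\infty$. The second formula follows from Theorem \ref{const}, since $\E m_t^{-1/2}\ge1$.

For the third, let $u$ be the positive even solution of $u''=2u^2$ that blows up at $\pm x$. Integration of $(u')^2=\frac43(u^3-u(0)^3)$ gives $u(0)=\omega^2/x^2$. With $\ell_t:=1+\eps-t$, the process $\kappa^2\ell^2u(M)+\Lambda$ has the drift
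\[
\kappa^2\ell^2u(M)^2|\theta|^2+\kappa^2\bigl(\ell\,u(M)v-1/v\bigr)^2 .
\]
If $R_\infty(M)<x$ and $\E\Lambda_1\le1$, then $\eps=0$ gives $\kappa\omega\le x$. Conversely, for $\eps>0$ let $dM=(\ell\,u(M))^{-1/2}dB$. The function $u^{-1/2}$ is Lipschitz and vanishes at $\pm x$, so $|M|<x$. The drift is zero, and hence $\E\Lambda_1\le(1+\eps)^2\kappa^2\omega^2/x^2$. We take $x=(1+\eps)\kappa\omega$.
\end{example}

\section{Application: Elliptic diffusions in $d$ dimensions}

We now take the diffusions of \cite[Sections 4 and 5]{Sep}, without drift. Let $\hat\sigma:\R^d\to\R^{d\times d}$ be bounded together with all its derivatives, and let $\hat\sigma\hat\sigma^\top$ be uniformly elliptic. Let $dX_t=\sigma(X_t)dW_t$, where either
\begin{enumerate}
\item[(a)] $\sigma=\hat\sigma$ on $\R^d$, and we put $Y:=X$, or
\item[(b)] $\sigma(x)=\diag(x)\hat\sigma(\log x)$ on $(0,\infty)^d$, and we put $Y:=\log X$.
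\end{enumerate}
It\^o's formula shows that (S1) holds. Let $Z=f(X_1)=\hat f(Y_1)$ with a polynomially bounded Borel function $f$. The transition density of $Y$ is smooth, and for $0<t\le1$ and multi-indices $\gamma$ it satisfies
\begin{equation}\label{eq:density}
|\partial_t^i\partial_y^\gamma p_t(y,z)|\le c\,t^{-(d+2i+|\gamma|)/2}e^{-|y-z|^2/(ct)};
\end{equation}
see \cite[Chapter 9]{Fr} and \cite[Theorem 5.1]{Sep}. So $F$ is smooth for $t<1$, and (S2) holds with $g=c(1+\Gamma^*)$ as in Section 4.

\begin{corollary}
\begin{enumerate}
\item If $\hat f$ is H\"older continuous or is the indicator of a polyhedron, then $\lim_n\sqrt n\,a_n^{p,q}(Z)=K_{p,q}<\infty$ for all $p$ and $q$ with $(\bar p,q)\ne(\infty,\infty)$.
\item Let $d=1$ and $\int_0^1H(t)dt<\infty$, so that deterministic nets give the rate $1/\sqrt n$. Then $\lim_n\sqrt n\,a_n^{2,q}(Z)=K_{2,q}<\infty$ for all $q\in[1,\infty]$.
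\end{enumerate}
\end{corollary}

\begin{proof}
(1) The $y$--derivatives of $p_t(y,\cdot)$ have integral zero, so \eqref{eq:density} gives
\[
|\Gamma_t|\le\frac c{(1-t)^{1+d/2}}\int_{\R^d}e^{-\frac{|Y_t-z|^2}{c(1-t)}}\,|\hat f(z)-\hat f(Y_t)|\,dz .
\]
If $\hat f$ is $\alpha$--H\"older, then $g_t\le c(1-t)^{\alpha/2-1}$ and $G_1$ is bounded. If $\hat f=\one_D$, then $|\Gamma_t|\le c/\max\{1-t,\dist(Y_t,\partial D)^2\}$. Let $\Delta:=\dist(Y_1,\partial D)$, let $\Theta$ be the $\frac14$--H\"older constant of the path of $Y$, and put
\[
u:=\min\bigl\{1,\ \Delta^2/4,\ (\Delta/(2\Theta))^4\bigr\}.
\]
For $1-t\le u$ we have $\dist(Y_t,\partial D)\ge\Delta/2$. Hence $g_t\le c/\max\{1-t,u\}$ and $G_1\le c(1+\log(1/u))$. The variable $\Theta$ has all moments, and $\P(\Delta\le x)\le cx$ by \eqref{eq:density}. So $G_1$ has all moments, and (I1) holds.

(2) Here $\Gamma_t=-2\partial_tF(t,X_t)$. The equation for $F$ has time independent coefficients, so $\partial_tF$ solves it too. Together with \eqref{eq:density}, this shows that $\Gamma$ is a square integrable martingale on $[0,1)$. Doob's inequality gives $\|g_t\|_2\le c(1+H(t))$, and (I3) holds.
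\end{proof}

Part (1) includes put options and digital options. It also includes call options, because adding a linear function to $f$ does not change $a_n^{p,q}(Z)$.

\end{document}
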